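\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\bG}{\mathbb G}
\newcommand{\bW}{\mathbb W}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\oS}{\mathscr S}
\newcommand{\vg}{\mathtt g}
\newcommand{\words}{\langle x\rangle}
\newcommand{\id}{\operatorname{id}}
\newcommand{\spann}{\operatorname{span}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
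\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the operator-valued Positivstellensatz]
{A Short Proof of the Operator-Valued Positivstellensatz on Matrix Convex Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jindal, Klep and McCullough proved that a noncommutative polynomial $p$ of
degree at most $2d+1$ with operator coefficients is positive on the solution
set of a monic linear operator pencil $L$ exactly when
\[
p\ =\ r^*r+q^*\pi(L)q,
\]
with $q,r$ of degree at most $d$ and $\pi$ unital and completely positive.
We give a short proof. One explicit polynomial, depending only on $L$ and
$d$, has such a representation by construction, and a computation with
finite Hankel matrices shows that every positive $p$ is its image under a
completely positive map. The only outside inputs are the theorems of Arveson
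and Stinespring. No cone has to be proved closed, and bounded and unbounded
solution sets are treated alike. For completeness we also derive the
Fej\'er--Riesz theorem for free products of finite groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Positivstellensatz explains the positivity of a polynomial by an algebraic
identity. For commuting variables, the standard results of this kind
\cite{Sch91,Put93} assume strict positivity and compactness, and the degree
of the certificate is not controlled by the degree of the polynomial. Free
variables behave better. Helton \cite{Hel02} and McCullough \cite{McC01}
showed that a noncommutative polynomial that is positive on all matrix tuples
is a sum of hermitian squares.

\smallskip

Helton, Klep and McCullough \cite{HKM12} extended this to matrix polynomials
positive on the solution set of a monic linear matrix inequality, with
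optimal degree bounds. Zalar \cite{Zal17} allowed the pencil to have operator
coefficients. He also allowed operator coefficients in the polynomial when
there is a single variable, and left the case of several variables open.
That case was settled by Jindal, Klep and McCullough \cite{JKM26}, who applied
it to free products of finite abelian groups. Later work treats rational
functions \cite{JKV26} and more general free products \cite{JKLM26}.

\subsection{Main results}
The purpose of this note is a short proof of the main theorem of
\cite{JKM26}, stated as Theorem~\ref{t:A} below. One of its lemmas also
yields the second theorem of that paper, Theorem~\ref{t:B}.

\subsubsection{Noncommutative polynomials and linear pencils}
Let $\words_d$ be the set of words of length $|w|\le d$ in the letters
$x_1,\dots,x_\vg$, including the empty word $\varnothing$. Write
$\C\words_d$ for its span and $N=N(d)$ for its cardinality. The reversal of
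a word $w$ is $w^*$. For a polynomial $p=\sum P_ww$ with operator
coefficients and a tuple $X$ of self-adjoint matrices, put
\[
p^*\ =\ \sum P_w^*w^*,\qquad p(X)\ =\ \sum P_w\otimes X^w .
\]
Linear maps are applied to polynomials coefficient by coefficient. We write
$T\succeq0$ if $T$ is positive semidefinite, and $T\succ0$ if it is also
invertible. Hilbert spaces are complex, and (u)cp means (unital) completely
positive.

\smallskip

Throughout, $A_1,\dots,A_\vg$ are bounded self-adjoint operators on a nonzero
Hilbert space $\cK$, and
\[
L\ =\ I+\sum_{j=1}^\vg A_jx_j,\qquad
\oS_L\ =\ \spann\{I,A_1,\dots,A_\vg\}.
\]
The matrix convex set $\cD_L$ consists of the tuples $X$ of self-adjoint
matrices, of all sizes, with $L(X)\succeq0$.

\begin{thmA}[{\cite[Theorem A]{JKM26}}]\label{t:A}
Let $\cH$ be a separable infinite-dimensional Hilbert space. For
$p\in B(\cH)\otimes\C\words_{2d+1}$ the following are equivalent:
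\begin{enumerate}[\rm (i)]\itemsep=4pt
\item $p(X)\succeq0$ for every $X\in\cD_L$;
\item there are $q,r\in B(\cH)\otimes\C\words_d$ and a ucp map
$\pi:\oS_L\to B(\cH)$ with
\[
p\ =\ r^*r+q^*\pi(L)q .
\]
\end{enumerate}
\end{thmA}

\begin{remark}
We record two points about the scope of the proof.
\begin{enumerate}[\rm (a)]\itemsep=4pt
\item The space $\cK$ is arbitrary, the set $\cD_L$ may be unbounded, and the
operators $I,A_1,\dots,A_\vg$ may be linearly dependent.
\item The assumption on $\cH$ serves only to identify an auxiliary space with
$\cH$ at the very end. The finite-dimensional versions therefore come from
the same argument; see Section~\ref{s:fd}.
\end{enumerate}
\end{remark}

\subsubsection{Free products of finite groups}
Let $\bW=\bG_1*\cdots*\bG_m$ with each $\bG_i$ finite. The \emph{extent} of
$w\in\bW$ is the least $k$ such that $w$ is a product of $k$ elements of
$\bigcup_i\bG_i$. Let $\bW_d$ be the finite set of elements of extent at most
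$d$, and put $w^*=w^{-1}$. A polynomial $p=\sum_{w\in\bW_d}P_ww$ is said to
have extent at most $d$. Its value at a unitary representation $\tau$ is
$p(\tau)=\sum P_w\otimes\tau(w)$.

\begin{thmA}[{\cite{JKM26,JKLM26}}]\label{t:B}
Let $\cH$ be a Hilbert space. For $p\in B(\cH)\otimes\C[\bW]$ of extent at
most $2d$ the following are equivalent:
\begin{enumerate}[\rm (i)]\itemsep=4pt
\item $p(\tau)\succeq0$ for every finite-dimensional unitary representation
$\tau$ of $\bW$;
\item $p=\sum_{s\in\bW_d}q_s^*q_s$ for some $q_s\in B(\cH)\otimes\C[\bW]$ of
extent at most $d$.
\end{enumerate}
\end{thmA}

\begin{remark}
Condition (ii) gives positivity in all unitary representations. Since
$\lceil k/2\rceil\le\lfloor k/2\rfloor+1$, Theorem~\ref{t:B} contains
\cite[Theorem B]{JKM26}, which concerns abelian factors. The sharper form
above is due to Jindal, Klep, Levenson and McCullough
\cite[Corollary 1.2]{JKLM26}, and our proof of it follows their outline.
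\end{remark}

\subsection{What's new}\label{ss:new}
\mbox{}\par
(1) The proof of Theorem~\ref{t:A} in \cite{JKM26} separates $p$ from the
cone of weighted squares. It first shows that this cone is ultraweakly
closed, using coefficient estimates, compactness and the Krein--Smulian
theorem. It then performs an infinite-dimensional GNS construction, proves
that the resulting operators are bounded when $\cD_L$ is bounded, and
compresses them to matrices. Unbounded sets $\cD_L$ need a further
approximation of the pencil. The rational Positivstellensatz of \cite{JKV26}
is proved first for matrix coefficients, and it too reaches operator
coefficients through ultraweak closedness.

\smallskip

We replace these steps by Lemmas~\ref{l:transfer}, \ref{l:fock}
and~\ref{l:gns}, each proved in a few lines. Beyond them we use only the
theorems of Arveson and Stinespring, which \cite{JKM26} uses as well. Two
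features account for the saving. First, $B(\cH)$ appears only as the target
of a cp map, and complete positivity is tested on finite matrices. Second, it
is enough to test on invertible Hankel matrices, for which the GNS operators
are the explicit matrices $H^{-1/2}H_jH^{-1/2}$. They lie in $\cD_L$ whether
or not that set is bounded.

\smallskip

(2) The ingredients have clear precedents. Regarding a positive polynomial as
a cp map on Hankel or Toeplitz matrices and then applying Arveson's theorem
is McCullough's idea \cite{McC01}. It is the scheme of \cite{JKLM26}; see also
\cite{QS26} for Hankel matrices in one variable. The closest earlier result
with a pencil is Zalar's one-variable theorem \cite{Zal17}, obtained by
reduction to an inclusion of free spectrahedra. Lemma~\ref{l:transfer} is a
homogeneous form of the correspondence between such inclusions and cp maps
\cite{HKM13,DDSS17,Zal17}. Free Hankel and localizing matrices with matrix
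entries appear in \cite{HKM16}. Lemma~\ref{l:gns} is a matrix form of the
truncated GNS construction of \cite{HKM12}, and the tuple in
Lemma~\ref{l:fock} is the one used in \cite{JKM25,JKM26}. Our contribution is
the observation that these pieces, applied to the single polynomial
\eqref{e:Lambda}, prove Theorem~\ref{t:A} in full.

\subsection{Reader's guide}
Section~\ref{s:prelim} gives a criterion for one polynomial to be a cp image
of another, defines the polynomial $\Lambda$ to which we apply it, and checks
the first hypothesis of the criterion. Section~\ref{s:gns} supplies the
second hypothesis, and Section~\ref{s:A} concludes the proof of
Theorem~\ref{t:A}. The last two sections, on finite-dimensional coefficients
and on Theorem~\ref{t:B}, are not needed for that proof.

\section{Preliminaries}\label{s:prelim}

We quote the following results of Arveson \cite{Arv69} and Stinespring
\cite{Sti55}; see \cite[Theorems 7.5 and 4.1]{Pau02}.

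\begin{thm}\label{t:AS}
Let $\fA$ be a unital $C^*$-algebra and $\cH$ a Hilbert space.
\begin{enumerate}[\rm (a)]\itemsep=4pt
\item A cp map into $B(\cH)$, defined on a self-adjoint subspace of $\fA$
that contains the unit, has a cp extension to $\fA$.
\item Every cp map $\fA\to B(\cH)$ has the form $T^*\sigma(\cdot)T$, where
$\sigma$ is a unital $*$-representation of $\fA$ on a Hilbert space $\cF$ and
$T\in B(\cH,\cF)$. If $\fA$ and $\cH$ are separable, $\cF$ can be taken
separable.
\end{enumerate}
\end{thm}

\subsection{Completely positive images of a polynomial}
Let $W$ be $\words_{2d+1}$ or $\bW_{2d}$. For a family $Y=(Y_w)_{w\in W}$ of
$n\times n$ matrices and a polynomial $f=\sum_{w\in W}F_ww$, put
\[
f[Y]\ =\ \sum_{w\in W}F_w\otimes Y_w,\qquad
Y^\dagger\ =\ \bigl((Y_{w^*})^*\bigr)_{w\in W}.
\]
Call $Y$ \emph{hermitian} if $Y^\dagger=Y$. If $f=f^*$, then
$f[Y]^*=f[Y^\dagger]$.

\begin{lemma}\label{l:transfer}
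Let $\Lambda=\Lambda^*=\sum_{w\in W}\Lambda_ww$ have coefficients in a unital
$C^*$-algebra $\fA$, and let $p=\sum_{w\in W}P_ww$ have coefficients in
$B(\cH)$. Suppose that
\begin{enumerate}[\rm (a)]\itemsep=4pt
\item $\Lambda[y]\succ0$ for some hermitian family $y$ of scalars;
\item $p[Y]\succeq0$ for every hermitian family $Y$, of any size, with
$\Lambda[Y]\succ0$.
\end{enumerate}
Then $p=T^*\sigma(\Lambda)T$, with $\sigma$, $T$ and $\cF$ as in
Theorem~\ref{t:AS}{\rm(b)}.
\end{lemma}

\begin{proof}
Applying (b) to $(Y_w+\varepsilon y_wI)_w$ and letting
$\varepsilon\downarrow0$ shows that, for hermitian $Y$,
\begin{equation}\label{e:dom}
\Lambda[Y]\succeq0\quad\Longrightarrow\quad p[Y]\succeq0 .
\end{equation}
On the self-adjoint subspace $\oS=\spann\{\Lambda_w:w\in W\}$ define a linear
map by $\psi(\Lambda_w)=P_w$. To see that it is well defined, let
$\Lambda[z]=0$ for a scalar family $z$. Write $z=z'+iz''$ with $z',z''$
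hermitian. Then $\Lambda[z']=\Lambda[z'']=0$, and \eqref{e:dom} for $\pm z'$
and $\pm z''$ gives $p[z]=0$.

A positive element of $\oS\otimes M_n(\C)$ can be written as $\Lambda[Y]$,
and replacing $Y$ by $(Y+Y^\dagger)/2$ makes $Y$ hermitian. Its image under
$\psi\otimes\id$ is $p[Y]$, so $\psi$ is cp by \eqref{e:dom}.

Let $J=\Lambda[y]\in\oS$ and $\theta(a)=J^{-1/2}aJ^{-1/2}$ for $a\in\fA$.
Both $\theta$ and $\theta^{-1}$ are cp, and $\theta(\oS)$ is self-adjoint and
contains the unit. By Theorem~\ref{t:AS}(a), $\psi\circ\theta^{-1}$ extends
from $\theta(\oS)$ to a cp map $\Phi$ on $\fA$. Then $\Phi\circ\theta$ is cp
on $\fA$ and sends $\Lambda_w$ to $P_w$. Apply Theorem~\ref{t:AS}(b) to it.
\end{proof}

\subsection{A universal weighted square}
From here through Section~\ref{s:fd}, $W=\words_{2d+1}$. Index the standard
basis $e_u$ of $\C^N$ and the matrix units $E_{u,v}$ by $u,v\in\words_d$, and
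set
\[
V\ =\ \sum_{u}E_{\varnothing,u}\,u,\qquad\text{so that}\qquad
V^*V=[u^*v]_{u,v},\quad V^*x_jV=[u^*x_jv]_{u,v}.
\]
Let $\fB\subseteq B(\cK)$ be the $C^*$-algebra generated by $\oS_L$. The
algebra $\fA=\fB\otimes(M_N(\C)\oplus M_N(\C))$ is separable, and
$\iota(B)=B\otimes I_{2N}$ is a unital $*$-homomorphism $\fB\to\fA$. Define
\begin{equation}\label{e:Lambda}
\Lambda\ =\ r_0^*r_0+q_0^*\,\iota(L)\,q_0,\qquad\text{where}\quad
r_0=I\otimes(V\oplus0),\quad q_0=I\otimes(0\oplus V).
\end{equation}
Thus $r_0,q_0\in\fA\otimes\C\words_d$ and
$\Lambda=\Lambda^*\in\fA\otimes\C\words_{2d+1}$. For a family $Y$,
\begin{equation}\label{e:hankel}
\Lambda[Y]\ =\ (I\otimes H)\ \oplus\ \Bigl(I\otimes H+\sum_jA_j\otimes H_j\Bigr),
\end{equation}
where $H$ and $H_j$ are the block Hankel matrices
\[
H\ =\ [Y_{u^*v}]_{u,v\in\words_d},\qquad
H_j\ =\ [Y_{u^*x_jv}]_{u,v\in\words_d}.
\]
They are self-adjoint when $Y$ is hermitian.

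\subsection{Fock space}

\begin{lemma}\label{l:fock}
There is a hermitian family $y$ of scalars with $\Lambda[y]\succ0$.
\end{lemma}

\begin{proof}
Define $C_j$ on $\C^N$ by $C_je_u=e_{x_ju}$ for $|u|<d$ and $C_je_u=0$ for
$|u|=d$. Put $Z_j=t(C_j+C_j^*)$, with $t>0$ so small that $L(Z)\succ0$. By
induction on $|u|\le d$,
\[
Z^ue_\varnothing\ \in\ t^{|u|}e_u+\spann\{e_v:|v|<|u|\}.
\]
Hence the $N\times N$ matrix $S$ with columns $Z^ue_\varnothing$ is
invertible. The family $y_w=\langle Z^we_\varnothing,e_\varnothing\rangle$ is
hermitian and has $H=S^*S$ and $H_j=S^*Z_jS$. By \eqref{e:hankel},
\[
\Lambda[y]\ =\ (I\otimes S^*S)\ \oplus\ (I\otimes S)^*L(Z)(I\otimes S)\ \succ\ 0.
\qedhere
\]
\end{proof}

\section{GNS construction}\label{s:gns}

\begin{lemma}\label{l:gns}
Let $Y$ be a hermitian family of $n\times n$ matrices with $\Lambda[Y]\succ0$.
Then there are $X\in\cD_L$ of size $Nn$ and an $Nn\times n$ matrix $R$ such
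that
\[
Y_w\ =\ R^*X^wR\qquad\text{for all }w\in\words_{2d+1}.
\]
\end{lemma}

\begin{proof}
The first summand in \eqref{e:hankel} shows that $H\succ0$. Define
self-adjoint matrices
\[
X_j\ =\ H^{-1/2}H_jH^{-1/2}.
\]
Conjugating the second summand in \eqref{e:hankel} by $I\otimes H^{-1/2}$
gives $L(X)$, so $X\in\cD_L$.

Let $R_u$ be the block column of $H^{1/2}$ indexed by $u$, and put
$R=R_\varnothing$. For $u,v\in\words_d$,
\begin{equation}\label{e:gram}
R_u^*R_v\ =\ Y_{u^*v},\qquad R_u^*X_jR_v\ =\ Y_{u^*x_jv}.
\end{equation}
If $|v|<d$, then \eqref{e:gram} gives $R_u^*X_jR_v=R_u^*R_{x_jv}$ for all
$u$. Since $H^{1/2}$ is invertible, $X_jR_v=R_{x_jv}$. By induction,
$R_v=X^vR$ for every $v\in\words_d$.

A nonempty word of length at most $2d+1$ can be written as $w=u^*x_jv$ with
$u,v\in\words_d$. Then $R^*X^wR=R_u^*X_jR_v=Y_w$. Finally,
$R^*R=Y_\varnothing$.
\end{proof}

\section{Proof of Theorem~\ref{t:A}}\label{s:A}

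Suppose (ii) holds and $X\in\cD_L$. Then
$\pi(L)(X)=(\pi\otimes\id)(L(X))\succeq0$, and therefore $p(X)\succeq0$.

\smallskip

Now suppose (i) holds. We may assume $p\ne0$. Lemma~\ref{l:fock} is
hypothesis (a) of Lemma~\ref{l:transfer}. For hypothesis (b), let $Y$ be
hermitian with $\Lambda[Y]\succ0$, and take $X$ and $R$ from
Lemma~\ref{l:gns}. Then
\[
p[Y]\ =\ (I\otimes R)^*\,p(X)\,(I\otimes R)\ \succeq\ 0 .
\]
Hence $p=T^*\sigma(\Lambda)T$ for a unital $*$-representation $\sigma$ of
$\fA$ on a space $\cF$ and some $T\in B(\cH,\cF)$. Since $\sigma$ is
multiplicative, \eqref{e:Lambda} becomes
\begin{equation}\label{e:cert}
p\ =\ r^*r+q^*\pi(L)q,\qquad\text{where}\quad
r=\sigma(r_0)T,\quad q=\sigma(q_0)T,\quad \pi=\sigma\circ\iota .
\end{equation}
Here $q,r\in B(\cH,\cF)\otimes\C\words_d$, and $\pi$ is a unital
$*$-representation of $\fB$, so it is ucp on $\oS_L$.

It remains to arrange that $\cF=\cH$. The space $\cF$ is nonzero because
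$p\ne0$, and it can be taken separable because $\fA$ and $\cH$ are. Replace
$\sigma$ by $\sigma\oplus\sigma\oplus\cdots$ and $T$ by the column
$(T,0,0,\dots)$. Then $\cF$ is separable and infinite-dimensional, and a
unitary identifies it with $\cH$. \qed

\section{The finite-dimensional setting}\label{s:fd}

The derivation of \eqref{e:cert} used no assumption on $\cH$. It therefore
also gives complex versions of the theorems for monic pencils in
\cite{HKM12} and \cite[Theorem 1.5]{Zal17}; compare \cite[Section 6]{JKM26}.

\begin{corollary}
Let $\cH$ be any nonzero Hilbert space, and let
$p\in B(\cH)\otimes\C\words_{2d+1}$ be positive semidefinite on $\cD_L$.
\begin{enumerate}[\rm (i)]\itemsep=4pt
\item If $\dim\cH=\nu<\infty$, then $p=r^*r+q^*\pi(L)q$ with
$q,r\in B(\cH,\C^{\nu N})\otimes\C\words_d$ and a ucp map
$\pi:\oS_L\to M_{\nu N}(\C)$.
\item If $\dim\cK<\infty$, then $p=r^*r+q^*(L\otimes I_\cE)q$ for some Hilbert
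space $\cE$ and $q,r\in B(\cH,\cK\otimes\cE)\otimes\C\words_d$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume $p\ne0$. For (i), take $\cF$ infinite-dimensional in \eqref{e:cert}.
The ranges of the coefficients of $q$ lie in a subspace $\cF_0$ of dimension
$\nu N$. Those of $r$ span a subspace of dimension at most $\nu N$, which we
move into $\cF_0$ by an isometry. Now compress $\pi$ to $\cF_0$.

For (ii), derive \eqref{e:cert} with $B(\cK)$ in place of $\fB$. Every unital
$*$-representation of this matrix algebra is unitarily equivalent to
$B\mapsto B\otimes I_\cE$ for some $\cE$.
\end{proof}

\section{Proof of Theorem~\ref{t:B}}\label{s:B}

Clearly (ii) implies (i). Assume (i). If $d=0$, take a square root of the
only coefficient of $p$. For $d\ge1$ we apply Lemma~\ref{l:transfer} with
$W=\bW_{2d}$, with $\fA$ the algebra of scalar matrices indexed by $\bW_d$,
and with
\[
\Lambda\ =\ \sum_{u,v\in\bW_d}E_{u,v}\,u^{-1}v .
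\]
Hypothesis (a) holds because the indicator function $y$ of the identity
$e\in\bW$ has $\Lambda[y]=I$.

\smallskip

For hypothesis (b), let $H=\Lambda[Y]=[Y_{u^{-1}v}]\succ0$, and let $R_u$ be
the block columns of $H^{1/2}$. The set $S_i=\bG_i\bW_{d-1}\subseteq\bW_d$ is
invariant under left multiplication by $\bG_i$, and
\[
R_{gu}^*R_{gv}\ =\ Y_{u^{-1}v}\ =\ R_u^*R_v\qquad(g\in\bG_i,\ u,v\in S_i).
\]
Thus $\tau_i(g)R_v=R_{gv}$ defines a unitary representation of $\bG_i$ on the
span of the ranges of the $R_v$ with $v\in S_i$. Let $\bG_i$ act trivially on
the orthogonal complement. The $\tau_i$ then act on a common
finite-dimensional space and determine a representation $\tau$ of $\bW$.

Since $\bW_{d-1}\subseteq S_i$ for each $i$, induction on the extent gives
$\tau(v)R_e=R_v$ for $v\in\bW_d$. Each $w\in\bW_{2d}$ equals $u^{-1}v$ for
some $u,v\in\bW_d$, so $Y_w=R_e^*\tau(w)R_e$. Consequently
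$p[Y]=(I\otimes R_e)^*p(\tau)(I\otimes R_e)\succeq0$.

\smallskip

Lemma~\ref{l:transfer} now gives $p=\sum_{u,v}G_{u,v}\,u^{-1}v$, where
\[
G_{u,v}\ =\ T^*\sigma(E_{u,v})T\ =\
\bigl(\sigma(E_{e,u})T\bigr)^*\bigl(\sigma(E_{e,v})T\bigr).
\]
The operator matrix $G=[G_{u,v}]$ is therefore positive semidefinite. Write
$G^{1/2}=[Q_{s,u}]$ with $Q_{s,u}\in B(\cH)$, and put
$q_s=\sum_{u\in\bW_d}Q_{s,u}\,u$. Then $p=\sum_sq_s^*q_s$. \qed

\end{document}
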